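\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}

\title[Poincar\'e and Seiberg-Witten invariants]{A short proof that Poincar\'e and Seiberg-Witten invariants agree}
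\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chang and Kiem, conjectured by D\"urr, Kabanov and Okonek, that the Poincar\'e invariants of a smooth projective surface equal its Seiberg-Witten invariants. The conjecture had been reduced to the degree of one virtual cycle, and we compute this degree from Siebert's formula by a dimension count.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Virtual cycles of Hilbert schemes of divisors enter many calculations of sheaf and curve counting invariants of algebraic surfaces, for example those in \cite{Kool, GT, KMT}. They are tied to gauge theory by a theorem of Chang and Kiem \cite{CK} (Theorem \ref{thmain} below). In this paper we give a simpler proof of that theorem.

The Seiberg-Witten invariants of a 4-manifold were introduced in 1994 (\cite{Witt}). On a K\"ahler surface the solutions of the monopole equations correspond to effective divisors, so one expects an algebraic formula for the invariants. Spaces of divisors often have excess dimension, and Brussee (\cite{Brus}) and Friedman and Morgan (\cite{FM}) used excess intersection methods to deal with this. On an irregular surface these spaces can also be singular.

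Let $X$ be a smooth connected projective surface over $\CC$ and let $k_X=c_1(K_X)$. D\"urr, Kabanov and Okonek (\cite{DKO}) constructed a virtual cycle on the Hilbert scheme $\Hilb^\gamma_X$ of effective divisors of any class $\gamma\in H^2(X,\ZZ)$, and used it to define the \emph{Poincar\'e invariants} $P^\pm_X(\gamma)\in\Lambda^*H^1(X,\ZZ)$; see \S\ref{sec3.1}. The full Seiberg-Witten invariants of \cite{OT} take values in the same group. We write $SW_X(\gamma)$ for the invariant of the canonical $Spin^c$-structure twisted by $\gamma$, computed with the canonical orientation data. When $p_g(X)=0$ there are two chambers and two invariants $SW^\pm_X(\gamma)$. The following was conjectured in \cite{DKO} and proved in \cite{CK}.

\begin{theo}\label{thmain}
Let $X$ be a smooth projective surface and let $\gamma\in H^2(X,\ZZ)$. If $p_g(X)=0$, then $P^\pm_X(\gamma)=SW^\pm_X(\gamma)$. If $p_g(X)>0$, then $P^+_X(\gamma)=P^-_X(\gamma)=SW_X(\gamma)$.
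\end{theo}

D\"urr, Kabanov and Okonek showed that their conjecture would follow from the next formula for minimal surfaces of general type, and left that formula open.

\begin{theo}\label{thdeg}
For every smooth projective surface $X$ with $p_g(X)>0$,
\[ \deg\,[\Hilb^{k_X}_X]\virt=(-1)^{\chi(\cO_X)}. \]
\end{theo}

Like \cite{CK}, we take this reduction (Theorem \ref{thDKO}) as our starting point. Our contribution is the proof of Theorem \ref{thdeg}.

We know of two earlier proofs. Chang and Kiem, who treat minimal surfaces of general type, apply the cosection localization theorem of Kiem and Li (\cite{KL}) to concentrate the virtual cycle at one canonical divisor. They then use a Hodge-theoretic theorem of Green and Lazarsfeld (\cite{GL}) to find local equations of the Hilbert scheme, to locate a smooth point, and to determine the parity of the dimension there.

The second proof, which is the closest to ours, is due to Dominguez and Gholampour (\cite{DG}) and covers all surfaces with $p_g>0$. It is an application of their theory of virtual cycles for degeneracy loci of three-term complexes. They blow up the base, here the Picard variety, until the complex can be treated as a pair of two-term complexes. This produces new virtual cycles, which they show to be independent of the blow-up and refine to a sequence of cycles. They identify one member of the sequence with the virtual cycle of \cite{DKO}, and they have Thom-Porteous formulas to evaluate it. Their theory yields much more than Theorem \ref{thdeg}, for instance a duality for nested Hilbert schemes.

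The proof below needs none of these theories. It involves no localized, reduced or refined virtual cycle, hence no comparison theorem, and it uses no information about the singularities of the Hilbert scheme. The only property of virtual cycles that enters is Siebert's general formula in terms of Segre classes (\cite{Sieb}), which is already among the basic tools of \cite{DKO}. The rest is textbook intersection theory.

Here is the argument. Write $p=p_g(X)$ and $q=h^1(\cO_X)$. Adding an ample curve of genus $g>q$ embeds $\Hilb^{k_X}_X$ in a projective bundle $Y$ over the Picard variety, as the zero scheme of a map $\cO_Y(-1)\to F$ to a vector bundle of rank $g$. On the blow-up $\tY$ which computes the Segre class, this map determines a line subbundle of $F$. Let $Q$ be the quotient and $h=c_1(\cO_Y(1))$. Siebert's formula and the Whitney formula give
\[ \deg\,[\Hilb^{k_X}_X]\virt=(-1)^{p-1}\int_{\tY}h^p\,c_{g-1}(Q). \]
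The bundle $Q^\vee$ has a section which vanishes only over the point $K_X$ of the Picard variety. So the integral is the degree of a $p$-dimensional cycle in one fiber of $Y$. The key observation is that the Hilbert scheme meets this fiber in $|K_X|$, \emph{which has dimension only $p-1$}. We may therefore delete the Hilbert scheme altogether. What remains is a calculation on an open subset of a projective space, and it gives $(-1)^q$.

The embedding by an ample curve is a known device; see the appendix by Kool, Panov and Thomas to \cite{KT}. The description of the Hilbert scheme through the direct image complex of a Poincar\'e bundle is also basic to \cite{DKO, GT, DG}. What we add is the calculation in \S\ref{sec4}.

That calculation uses no Hodge theory, but the dimension count needs the Picard scheme to have dimension $h^1(\cO_X)$. This suggests a question.

\begin{ques}
Does the analogue of Theorem \ref{thdeg} hold for surfaces in positive characteristic whose Picard scheme is not reduced?
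\end{ques}

\section{Virtual cycles and Segre classes}\label{sec2}

This section lists the facts from intersection theory that we use. A variety is an integral scheme of finite type over $\CC$, possibly singular. We write $\{\alpha\}_d$ for the $d$-dimensional part of a cycle class $\alpha$, and we omit pullback symbols for vector bundles.

A closed subscheme $W$ of a variety $Y$ has a Segre class $s(W,Y)\in A_*(W)$, compatible with restriction to open subsets of $Y$ (\cite[\S4.2]{Fult}). If $W$ is regularly embedded with normal bundle $N$, possibly of rank zero, then $s(W,Y)=c(N)^{-1}\cap[W]$. If $W\ne Y$ and $\nu:\tY\to Y$ is the blow-up along $W$, with exceptional divisor $E$, then by \cite[Corollary 4.2.2]{Fult}
\begin{equation}\label{eqsegre}
s(W,Y)=\nu_*\big((1+e)^{-1}\cap[E]\big),\qquad e=c_1(\cO_{\tY}(E)).
\end{equation}

\begin{prop}[{\cite[Propositions 6.1(a) and 14.1(a)]{Fult}}]\label{prloc}
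Let $G$ be a vector bundle of rank $r$ on an $n$-dimensional variety $Y$, and let $\imath:W\hookrightarrow Y$ be the zero scheme of a section of $G$. Then
\[ c_r(G)\cap[Y]=\imath_*\{c(G)\cap s(W,Y)\}_{n-r}. \]
\end{prop}

The virtual cycle of \cite{BF, LT} is given by a formula of the same kind.

\begin{theo}[{\cite[Theorem 4.6]{Sieb}}]\label{thSieb}
Let $M$ be a closed subscheme of a smooth projective variety $Y$. Let $(T\virt)^\vee\to\LL_M$ be a perfect obstruction theory on $M$ with $\rank T\virt=d$. Then
\[ [M]\virt=\big\{c(T\virt)^{-1}c(T_Y)\cap s(M,Y)\big\}_d. \]
\end{theo}

No compatibility between the embedding and the obstruction theory is required here.

\section{Poincar\'e invariants and the canonical class}\label{sec3}

We first recall what we need from \cite{DKO}. Then we write down equations for $\Hilb^{k_X}_X$ in a projective bundle.

\subsection{The invariants and the reduction}\label{sec3.1}

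Let $\cD\subset\Hilb^\gamma_X\times X$ be the universal divisor. Throughout, $\pi$ denotes the projection $T\times X\to T$, for any scheme $T$. The perfect obstruction theory of \cite{DKO} on $\Hilb^\gamma_X$ has
\[ T\virt=R\pi_*\cO_\cD(\cD),\qquad \rank T\virt=\tfrac12\gamma\cdot(\gamma-k_X). \]
Let $\rho:\Hilb^\gamma_X\to\Pic^\gamma(X)$ send $D$ to $\cO_X(D)$, and let $u$ be the first Chern class of the restriction of $\cO(\cD)$ to $\Hilb^\gamma_X\times\{\mathrm{pt}\}$. Identifying the homology of $\Pic^\gamma(X)$ with $\Lambda^*H^1(X,\ZZ)$, one sets
\[ P^+_X(\gamma)=\rho_*\Big(\sum_{i\ge0}u^i\cap[\Hilb^\gamma_X]\virt\Big), \]
which is understood to be zero if $\gamma$ is not algebraic. The component of $P^-_X(\gamma)$ of degree $2i$ is $(-1)^{\chi(\cO_X)+i}$ times that of $P^+_X(k_X-\gamma)$.

\begin{theo}[{\cite[Introduction and p.~286]{DKO}}]\label{thDKO}
Suppose that $\deg\,[\Hilb^{k_X}_X]\virt=(-1)^{\chi(\cO_X)}$ for all minimal surfaces $X$ of general type with $p_g(X)>0$. Then Theorem \ref{thmain} holds for all smooth projective surfaces.
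\end{theo}

\subsection{A complex on the Picard variety}\label{sec3.2}

From now on we assume $p=p_g(X)>0$. Put $q=h^1(\cO_X)$, $M=\Hilb^{k_X}_X$ and $J=\Pic^{k_X}(X)$. Then $J$ is an abelian variety of dimension $q$ with origin $o=[K_X]$.

By Serre vanishing and Bertini's theorem, a high multiple of an ample class contains a smooth connected curve $A\subset X$ of genus $g>q$ such that $H^i(L(A))=0$ for all $i>0$ and all $L\in J$. Fix a point $x\in A$ and a Poincar\'e bundle $\cL$ on $J\times X$ which is trivial on $J\times\{x\}$. Consider the line bundle $\cN=\cL(A)|_{J\times A}\otimes\cO_A(x)$ on $J\times A$. Restriction to $A$ and evaluation at $x$ give an exact sequence of $J$-flat sheaves
\begin{equation}\label{eqres}
0\lra\cL\lra\cL(A)\lra\cN\lra\cO_{J\times\{x\}}\lra0.
\end{equation}
By adjunction, $\cN$ has degree $2g-1$ on each copy of $A$. Hence the last three sheaves in \eqref{eqres} have no higher cohomology on the fibers of $\pi$. Their direct images form a complex of vector bundles
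\begin{equation}\label{eqcx}
V\xrightarrow{\ a\ }F\xrightarrow{\ b\ }\cO_J
\end{equation}
in degrees $0,1,2$. It computes $R\pi_*\cL$, and its pullback by any morphism $T\to J$ computes $R\pi_*\cL_T$. By Riemann-Roch,
\[ \rank V=\chi(\cO_X)+g-1=p+g-q,\qquad \rank F=g. \]

\begin{lemm}\label{lered}
The zero scheme of $b$ is the reduced point $o$.
\end{lemm}

\begin{proof}
At a point $L\in J$, the cokernel of $b$ is $H^2(L)=\Hom(L,K_X)^\vee$. Since $c_1(L)=k_X$, this is nonzero exactly when $L\cong K_X$.

Suppose that $b$ vanishes on a tangent vector $T=\Spec\CC[\epsilon]/(\epsilon^2)\to J$ at $o$. As a sheaf on $X$, the bundle $\cL_T$ is an extension
\[ 0\lra K_X\lra\cL_T\lra K_X\lra0, \]
whose class in $\Ext^1(K_X,K_X)=H^1(\cO_X)$ is the tangent vector. Since $b_T=0$, the space $H^2(\cL_T)=\coker b_T$ has dimension $2$. By Serre duality so does $\Hom_X(\cL_T,K_X)$. Therefore the identity of the subsheaf $K_X$ extends to $\cL_T$. The extension splits, and the tangent vector is zero.
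\end{proof}

\subsection{Equations for the Hilbert scheme}\label{sec3.3}

Let $Y=\PP(V)\to J$ be the bundle of lines in $V$, let $Y_o$ be its fiber over $o$, and let $h=c_1(\cO_Y(1))$. Then
\[ \dim Y=p+g-1,\qquad \dim Y_o=p+g-1-q. \]

\begin{lemm}\label{lemodel}
The scheme $M$ is the zero scheme of the composition $\cO_Y(-1)\hookrightarrow V\xrightarrow{a}F$, and
\begin{equation}\label{eqvir}
[M]\virt=\Big\{\frac{c(F(1))}{1+h}\cap s(M,Y)\Big\}_0.
\end{equation}
\end{lemm}

\begin{proof}
A morphism from a scheme $T$ to the zero scheme consists of a morphism $T\to J$ and a line subbundle $\ell\subset V_T$ killed by $a_T$. By \eqref{eqres}, such a subbundle is the same as a line bundle $\ell$ with a homomorphism $\pi^*\ell\to\cL_T$ that is nonzero on every fiber, up to isomorphism. By the universal property of $J$, these data amount to a flat family over $T$ of divisors of class $k_X$. This proves the first assertion and shows that $\cO(\cD)=\cL\otimes\cO_Y(1)$ on $M\times X$.

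The sequence $0\to\cO\to\cO(\cD)\to\cO_\cD(\cD)\to0$ and \eqref{eqcx} now give
\[ T\virt=V(1)-F(1)+\cO(1)-\chi(\cO_X)\cdot\cO \]
in the $K$-group of vector bundles on $M$. This class has rank zero. Since $T_J$ is trivial, the Euler sequence gives $c(T_Y)=c(V(1))$. So \eqref{eqvir} follows from Theorem \ref{thSieb}.
\end{proof}

In particular,
\begin{equation}\label{eqfiber}
M\cap Y_o=\PP H^0(K_X)\cong\PP^{p-1}.
\end{equation}
As $g>q$, this is a proper subspace of $Y_o$, and so $M\ne Y$.

\section{Proofs of Theorems \ref{thmain} and \ref{thdeg}}\label{sec4}

It remains to evaluate \eqref{eqvir}. Let $\nu:\tY\to Y$ be the blow-up along $M$, with exceptional divisor $E$ and $e=c_1(\cO_{\tY}(E))$. It is a projective variety of dimension $p+g-1$. The local components of $\cO_Y(-1)\to F$ generate the ideal of $M$, so on $\tY$ they generate the ideal of $E$. Dividing by an equation of $E$, we get an exact sequence of vector bundles
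\begin{equation}\label{eqQ}
0\lra\cO_Y(-1)\otimes\cO_{\tY}(E)\lra F\lra Q\lra0
\end{equation}
on $\tY$, where $Q$ has rank $g-1$.

\begin{lemm}\label{leone}
$\displaystyle\deg\,[M]\virt=(-1)^{p-1}\int_{\tY}h^p\,c_{g-1}(Q)$.
\end{lemm}

\begin{proof}
By \eqref{eqQ} we have $c(F(1))=(1+e)\,c(Q(1))$. So \eqref{eqsegre} and \eqref{eqvir} give
\[ \deg\,[M]\virt=\int_{\tY}\frac{e\,c(Q(1))}{1+h}
=\sum_{i=0}^{g-1}\int_{\tY}e\,c_i(Q)\,(1+h)^{g-2-i}. \]
For $i\le g-2$, every term of the integrand has degree at most $g-1$. This is less than $\dim\tY$ because $p>0$. Only $i=g-1$ contributes, and
\[ \deg\,[M]\virt=(-1)^{p-1}\int_{\tY}e\,h^{p-1}c_{g-1}(Q). \]
By \eqref{eqQ} again, $(e-h)\,c_{g-1}(Q)=c_g(F)$. This class vanishes, since $F$ is pulled back from $J$ and $g>\dim J$. Hence we may replace $e$ by $h$.
\end{proof}

\begin{lemm}\label{letwo}
$\displaystyle\int_{\tY}h^p\,c_{g-1}(Q)=(-1)^q$.
\end{lemm}

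\begin{proof}
Since $ba=0$, the map $b:F\to\cO_{\tY}$ kills the line subbundle in \eqref{eqQ} away from $E$, and hence everywhere. So it descends to a section of $Q^\vee$ with the same zero scheme. By Lemma \ref{lered}, this zero scheme is the scheme-theoretic preimage $W=\nu^{-1}(Y_o)$. By Proposition \ref{prloc} and the projection formula,
\begin{equation}\label{eqalpha}
\int_{\tY}h^p\,c_{g-1}(Q^\vee)=\deg\,(h^p\cap\alpha),\qquad
\alpha=\nu_*\{c(Q^\vee)\cap s(W,\tY)\}_p\in A_p(Y_o).
\end{equation}

Let $U=Y_o\setminus M$. By \eqref{eqfiber} we have $A_p(M\cap Y_o)=0$. Hence the restriction $A_p(Y_o)\to A_p(U)$ is an isomorphism (\cite[Proposition 1.8]{Fult}), and it suffices to compute $\alpha$ on $U$.

Over $Y\setminus M$ the map $\nu$ is an isomorphism and identifies $W$ with $U$. Being a fiber of the smooth morphism $Y\setminus M\to J$, the subscheme $U$ is regularly embedded with trivial normal bundle. So its Segre class is $[U]$. On $U$ the sequence \eqref{eqQ} reads $0\to\cO(-1)\to\cO^{\oplus g}\to Q\to0$, so $c(Q^\vee)=(1+h)^{-1}$ there. Thus $\alpha|_U=\{(1+h)^{-1}\cap[U]\}_p$, and therefore
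\[ \alpha=(-h)^{g-1-q}\cap[Y_o]. \]
The integral in \eqref{eqalpha} is then $(-1)^{g-1-q}$. Since $c_{g-1}(Q)=(-1)^{g-1}c_{g-1}(Q^\vee)$, the lemma follows.
\end{proof}

Lemmas \ref{leone} and \ref{letwo} give
\[ \deg\,[\Hilb^{k_X}_X]\virt=(-1)^{p-1+q}=(-1)^{\chi(\cO_X)}, \]
which is Theorem \ref{thdeg}. By Theorem \ref{thDKO}, Theorem \ref{thmain} follows. \qed

\begin{thebibliography}{99}

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{Brus} R. Brussee, \emph{The canonical class and the $C^\infty$ properties of K\"ahler surfaces}, New York J. Math. \textbf{2} (1996), 103--146.

\bibitem{CK} H.-L. Chang and Y.-H. Kiem, \emph{Poincar\'e invariants are Seiberg-Witten invariants}, Geom. Topol. \textbf{17} (2013), 1149--1163. arXiv:1205.0848.

\bibitem{DG} E. Dominguez and A. Gholampour, \emph{Virtual cycles of 3-term complexes and the Hilbert schemes of surfaces}, preprint, 2026. arXiv:2606.29542.

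\bibitem{DKO} M. D\"urr, A. Kabanov and Ch. Okonek, \emph{Poincar\'e invariants}, Topology \textbf{46} (2007), 225--294. arXiv:math/0408131.

\bibitem{FM} R. Friedman and J. Morgan, \emph{Obstruction bundles, semiregularity, and Seiberg-Witten invariants}, Comm. Anal. Geom. \textbf{7} (1999), 451--495.

\bibitem{Fult} W. Fulton, \emph{Intersection theory}, second edition, Springer-Verlag, Berlin, 1998.

\bibitem{GT} A. Gholampour and R. P. Thomas, \emph{Degeneracy loci, virtual cycles and nested Hilbert schemes II}, Compos. Math. \textbf{156} (2020), 1623--1663. arXiv:1902.04128.

\bibitem{GL} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.

\bibitem{Kool} M. Kool, \emph{Stable pair invariants of surfaces and Seiberg-Witten invariants}, Q. J. Math. \textbf{67} (2016), 365--386. arXiv:1303.5340.

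\bibitem{KMT} M. Kool, J. Manschot and R. P. Thomas, \emph{A $(-2)$-shifted symplectic structure for the $PU(r)$ monopole equations}, preprint, 2026. arXiv:2612.15810.

\bibitem{KT} M. Kool and R. P. Thomas, \emph{Reduced classes and curve counting on surfaces I: theory}, with an appendix written with D. Panov, Algebr. Geom. \textbf{1} (2014), 334--383. arXiv:1112.3069.

\bibitem{LT} J. Li and G. Tian, \emph{Virtual moduli cycles and Gromov-Witten invariants of algebraic varieties}, J. Amer. Math. Soc. \textbf{11} (1998), 119--174.

\bibitem{OT} Ch. Okonek and A. Teleman, \emph{Seiberg-Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula}, Internat. J. Math. \textbf{7} (1996), 811--832.

\bibitem{Sieb} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, Wiesbaden, 2004, 341--358. arXiv:math/0509076.

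\bibitem{Witt} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
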